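\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\operatorname{D}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title[]{Fourier-Mukai transforms and roots of the canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The divisibility of the canonical class is a derived invariant modulo
torsion, and at all primes greater than the dimension. It is not
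invariant in general: we construct two derived equivalent flat K\"ahler
manifolds of which exactly one is spin.
\end{abstract}

\maketitle

\section{Introduction}

An equivalence $\D(X)\cong\D(Y)$ between the derived categories of two
smooth projective varieties is called a Fourier-Mukai (FM) transform. It
commutes with Serre functors, and so preserves a good deal of
information about the canonical bundle. Bridgeland and Maciocia [6]
showed that if $\omega_X$ has finite order then $\omega_Y$ has the same
order, and that the transform lifts to the cyclic covers which these
bundles define. This was one step in their classification of derived
equivalent minimal surfaces [7].

In higher dimensions it is not known how much of the topology of $X$
survives. The first Betti number does [14], and Abuaf [1] has recently
obtained further invariants from the signature theorem. The fundamental
group [15] and the Brauer group [2] do not.

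This paper treats the first Chern class. We ask whether $\omega_Y$ must
have an $m$th root when $\omega_X$ has one. For $m=2$ the question is
whether the vanishing of the Stiefel-Whitney class $w_2$, that is, the
existence of a spin structure, is a derived invariant. In the examples
of [2] and [15] the canonical bundles are trivial, so they do not bear
on this.

\smallskip

Suppose that $X$ and $Y$ are derived equivalent, of dimension $d$, and
that $\omega_X$ has an $m$th root. We prove that $\omega_Y$ has an $m$th
root up to torsion, and that it has an exact root of degree
$$m/\gcd(m,\lcm(1,\dots,d))$$
(Theorem \ref{general}). In particular, simply connected varieties with
equivalent derived categories have canonical classes of the same
divisibility, and are both spin or both not spin.

Our main result is that some loss does occur.

\begin{thm}\label{main}
There are derived equivalent smooth projective varieties $X$ and $Y$
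such that $Y$ is spin and $X$ is not. They can be chosen to have any one
of the following properties.
\begin{enumerate}
\item[(a)] They are free quotients of Abelian sevenfolds, with canonical
bundles of order $2$.
\item[(b)] Their canonical bundles have any given even order.
\item[(c)] They have any given dimension $d\geq4$.
\end{enumerate}
No such pair exists if the canonical bundles have odd order, or if
$d\leq2$.
\end{thm}

For transforms which descend from Abelian covers we show that this is
the worst that can happen: roots of odd degree are preserved, and
otherwise at most a factor of $2$ is lost (Theorem \ref{flat}).

The transform behind Theorem \ref{main} is the equivalence between
$\Pic^0$ and $\Pic^{g-1}$ of a curve. It is due to Addington, Antieau,
Frei and Honigs [3], who combined it with examples of Poonen and Stoll
[13] to show that having a rational point is not a derived invariant.
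The new ingredient here is that, for an action of the quaternion group
on a curve of genus $2$, a certain character acquires a square root on
$\Pic^1$ but not on $\Pic^0$.

\smallskip

These results fall well short of the larger problem raised by [6] and
[7], which is to classify derived equivalent varieties with canonical
bundles of finite order. In particular we do not decide whether a
variety derived equivalent to a free quotient of an Abelian variety must
itself be such a quotient; see [8] for questions of this type. Two
smaller questions are left open at the end of the paper.

\subsection*{Notation}

Varieties are connected, smooth and projective over $\C$. We write
$\D(X)$ for the bounded derived category of coherent sheaves on $X$ and
$\K(X)$ for its Grothendieck ring. Equivalences are exact and
$\C$-linear. An $m$th root of a line bundle $M$ is a line bundle $L$
with $L^m\cong M$. A group acting on an Abelian variety need not fix the
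origin, and $t_x$ denotes translation by $x$.

\section{Roots of line bundles}

\subsection{}\label{top}
A line bundle $M$ on $X$ has an $m$th root precisely when $c_1(M)$ is
divisible by $m$ in $H^2(X,\Z)$. Indeed, if $c_1(M)=m\alpha$ then
$\alpha$ has type $(1,1)$, so is the class of a line bundle, and the
group $\Pic^0(X)$ is divisible. Since $w_2(X)$ is the reduction of
$c_1(X)$ modulo $2$, the variety $X$ is spin if and only if $\omega_X$
has a square root (see [4]).

\subsection{}\label{char}
Let a finite group $G$ act on a variety $W$, and write $\Pic^G(W)$ for
the group of $G$-linearised line bundles. A character $\chi$ of $G$
defines a linearisation of $\OO_W$, which we denote by $\OO_\chi$. As
all regular functions on $W$ are constant, this identifies the character
group of $G$ with the kernel of $\Pic^G(W)\to\Pic(W)$.

More generally, two linearisations of a simple sheaf differ by a
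character, and they are isomorphic only if that character is trivial.

If the action is free then $\Pic^G(W)=\Pic(W/G)$, and we also write
$\OO_\chi$ for the resulting line bundle on $W/G$. If in addition $W$ is
simply connected, every torsion line bundle on $W/G$ has this form.

\subsection{}
Roots leave the following trace in the Grothendieck ring.

\begin{lemma}\label{binom}
Let $L$ be a line bundle on a variety $X$ of dimension $d$, and let
$m\geq1$. Put $e=\lcm(1,\dots,d)$, or $e=\lcm(1,\dots,d-1)$ if
$c_1(L)^d=0$. Then $([L]-1)^{d+1}=0$, and $[L^m]-1$ is divisible in
$\K(X)$ by
$$m'=m/\gcd(m,e).$$
\end{lemma}

\begin{proof}
Put $u=[L]-1$. Multiplication by $u$ lowers the filtration of $\K(X)$ by
dimension of support, so $u^{d+1}=0$ and
$$[L^m]-1=\sum_{j=1}^d\binom mj u^j.$$
The identity $j\binom mj=m\binom{m-1}{j-1}$ shows that $m/\gcd(m,j)$
divides $\binom mj$. Hence $m'$ divides $\binom mj$ whenever $j$ divides
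$e$.

It remains to deal with the term $j=d$ when $c_1(L)^d=0$. The class
$u^d$ is that of a zero-cycle, whose degree is $c_1(L)^d$ by
Riemann-Roch. A zero-cycle of degree zero comes from the Jacobian of a
smooth curve in $X$, and Jacobians are divisible. So $u^d$ is divisible
by $m'$.
\end{proof}

\section{Fourier-Mukai transforms}

We collect the facts about FM transforms which will be used.

\subsection{}\label{serre}
Let $\Phi:\D(X)\to\D(Y)$ be a FM transform. Then $X$ and $Y$ have the
same dimension, and uniqueness of Serre functors gives
$$\Phi(\omega_X\otimes-)\cong\omega_Y\otimes\Phi(-).$$
Also $\D(X\times W)\cong\D(Y\times W)$ for any variety $W$; see [11].

If $X$ and $Y$ are non-isomorphic surfaces, then $X$ is a K3 surface, an
Abelian surface or a relatively minimal elliptic surface [7], [9]. In
each case $K_X^2=0$.

\subsection{}\label{crit}
Let $X$ and $Y$ have the same dimension, and let $\PP$ be a sheaf on
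$X\times Y$, flat over $Y$. Suppose that each $\PP_y$ is simple, that
$\PP_y\otimes\omega_X\cong\PP_y$, and that
$$\Ext^i_X(\PP_y,\PP_{y'})=0\qquad\text{for all $i$ and all $y\neq y'$}.$$
Then $\PP$ is the kernel of a FM transform $\D(Y)\to\D(X)$, by [5].

\subsection{}\label{orlov}
Let $\PP$ be the kernel of a FM transform between Abelian varieties $A$
and $B$. Orlov [11] proved that, after a shift, $\PP$ is a simple sheaf
on $A\times B$, and that for each $N\in\Pic^0(B)$ there is a unique pair
$(x,L)\in A\times\Pic^0(A)$ with
\begin{equation}\label{exchange}
\PP\otimes N\cong t_x^*\PP\otimes L.
\end{equation}
Here $N$ and $L$ are pulled back to $A\times B$, and $t_x$ acts on the
first factor.

Suppose that a finite group $G$ acts freely on $A$ and on $B$, and that
$\PP$ is linearised for the diagonal action. Then $\PP$ induces a FM
transform between $A/G$ and $B/G$ [12], which commutes with
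$\OO_\chi\otimes-$ for every character $\chi$.

\begin{defn}
A FM transform obtained in this way is said to \emph{descend from
Abelian covers}.
\end{defn}

\subsection{}
Let $C$ be a curve of genus $g\geq2$. Write $J^k=\Pic^k(C)$, and let
$\Theta\subset J^{g-1}$ be the divisor of effective classes. The next
result is the equivalence of [3], carried out in a family.

\begin{prop}\label{jac}
Let a finite group $G$ act on $C$, and act freely on a variety $Z$. Then
the varieties
$$X=(J^0\times Z)/G,\qquad Y=(J^{g-1}\times Z)/G$$
are derived equivalent.
\end{prop}

\begin{proof}
Both varieties are smooth over $S=Z/G$. The inverse image of $\Theta$
under the addition map $J^0\times J^{g-1}\to J^{g-1}$ is a $G$-invariant
divisor. It defines a line bundle on
$$X\times_SY=(J^0\times J^{g-1}\times Z)/G.$$
Let $\PP$ be the push-forward of this line bundle to $X\times Y$. It is
flat over $Y$.

Each $\PP_y$ is a line bundle on a fibre $F\cong J^0$ of $X\to S$, so is
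simple. The normal bundle $N_F$ and the restriction $\omega_X|_F$ are
trivial. Take $y\neq y'$. If these points lie over different points of
$S$, then $\PP_y$ and $\PP_{y'}$ have disjoint supports. Otherwise they
are distinct translates of a principal polarisation on $F$. Then
$M=\PP_y^{-1}\otimes\PP_{y'}$ is a non-trivial element of $\Pic^0(F)$,
and has no cohomology by [10], \S8. The spectral sequence
$$H^p(F,M\otimes\textstyle\bigwedge^qN_F)\Longrightarrow
\Ext_X^{p+q}(\PP_y,\PP_{y'})$$
shows that all the $\Ext$ groups vanish, and (\ref{crit}) applies.
\end{proof}

If $Z$ is an Abelian variety, this transform descends from the Abelian
covers $J^0\times Z$ and $J^{g-1}\times Z$.

\section{Roots under FM transforms}

We first prove the two positive results, and then give the construction
on which the examples rest.

\begin{thm}\label{general}
Let $X$ and $Y$ be derived equivalent varieties of dimension $d$. Take
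$k,m\geq1$, and suppose that $\omega_X^k$ has an $m$th root.
\begin{enumerate}
\item[(a)] For some torsion line bundle $\tau$ on $Y$, the bundle
$\omega_Y^k\otimes\tau$ has an $m$th root.
\item[(b)] The bundle $\omega_Y^k$ has a root of degree $m/\gcd(m,e)$,
where $e=\lcm(1,\dots,d)$. If $K_X^d=0$ one can take
$e=\lcm(1,\dots,d-1)$.
\item[(c)] If $d\leq2$ then $\omega_Y^k$ has an $m$th root.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\omega_X^k\cong L^m$. Let $\phi:\K(X)\to\K(Y)$ be the isomorphism
of groups induced by a FM transform, and put $v=[\omega_Y^k]-1$. By
(\ref{serre}), $\phi$ takes multiplication by $[L^m]-1$ to
multiplication by $v$. We shall use the determinant homomorphism
$\det:\K(Y)\to\Pic(Y)$. It takes $v$ to $\omega_Y^k$, and is trivial on
$1$ and on $v^j$ for $j\geq2$.

For (a), define an automorphism $T$ of the group $\K(Y)$ by
$$T(y)=\phi([L]\cdot\phi^{-1}(y)).$$
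It is unipotent by Lemma \ref{binom}, and $T^m$ is multiplication by
$1+v$. A unipotent operator on a rational vector space has only one
unipotent $m$th root, so in $\K(Y)\otimes\Q$ we have
$$T(1)=\sum_{j=0}^d\binom{1/m}{j}v^j.$$
The line bundle $M=\det T(1)$ therefore satisfies $M^m=\omega_Y^k$ in
$\Pic(Y)\otimes\Q$.

For (b), put $m'=m/\gcd(m,e)$. By Lemma \ref{binom} we can write
$[L^m]-1=m'x$ with $x\in\K(X)$. Then
$$v=\phi\bigl(([L^m]-1)\cdot\phi^{-1}(1)\bigr)
=m'\,\phi\bigl(x\cdot\phi^{-1}(1)\bigr).$$
Taking determinants gives an $m'$th root of $\omega_Y^k$.

For (c), note that $e=1$ if $d=1$, or if $d=2$ and $K_X^2=0$. In the
remaining case $X\cong Y$ by (\ref{serre}).
\end{proof}

\begin{rmk}
The torsion subgroups of $H^2(Y,\Z)$ and $H_1(Y,\Z)$ are isomorphic. If
their order is prime to $m$, then by (\ref{top}) the bundle $\tau$ in
(a) has an $m$th root, and so does $\omega_Y^k$.
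\end{rmk}

For transforms which descend from Abelian covers, the number $e$ can be
replaced by $2$ in every dimension.

\begin{thm}\label{flat}
Suppose that $X=A/G$ and $Y=B/G$ are related by a FM transform which
descends from Abelian covers. If $\omega_Y^k$ has an $m$th root, then
$\omega_X^k$ has a root of degree $m/\gcd(m,2)$.
\end{thm}

\begin{proof}
Let $\PP$ be the linearised kernel on $A\times B$. Since $\omega_B$ is
trivial, $\omega_Y^k\cong\OO_\chi$ for some character $\chi$. The
transform commutes with $\OO_\chi\otimes-$, so (\ref{serre}) gives
$\omega_X^k\cong\OO_\chi$ as well.

Take $N\in\Pic^G(B)$ with $N^m\cong\OO_\chi$. The underlying line bundle
is torsion, so lies in $\Pic^0(B)$. Let $(x,L)$ be the pair given by
(\ref{exchange}). As $\PP$ and $N$ are $G$-invariant, the uniqueness of
this pair shows that $t_x$ commutes with $G$, and that $g^*L\cong L$ for
all $g\in G$.

Both $\PP\otimes N$ and $t_x^*\PP$ are now linearised, and they are
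simple. So for each $g$ there is exactly one isomorphism $L\to g^*L$
which makes a fixed isomorphism (\ref{exchange}) compatible with $g$. By
uniqueness these isomorphisms satisfy the cocycle condition. Thus $L$ is
linearised, and (\ref{exchange}) holds equivariantly.

Line bundles in $\Pic^0(A)$ are translation invariant, so by
(\ref{char}) there is a character $\psi$ with
$$t_x^*L\cong L\otimes\OO_\psi\quad\text{in }\Pic^G(A).$$
Induction on $j$ gives equivariant isomorphisms
$$\PP\otimes N^j\cong
t_{jx}^*\PP\otimes L^j\otimes\OO_\psi^{\,j(j-1)/2}.$$
Put $j=m$. The uniqueness in (\ref{orlov}) shows that $mx=0$, and that
$L^m$ is trivial as a line bundle. The first of these facts implies that
$\psi^m=1$. Comparing linearisations of the simple sheaf $\PP$, we get
$$\OO_\chi\cong L^m\otimes\OO_\psi^{\,m(m-1)/2}
\quad\text{in }\Pic^G(A)=\Pic(X).$$
If $m$ is odd, the right-hand side is $L^m$. If $m$ is even, it is the
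$(m/2)$th power of $L^2\otimes\OO_\psi^{\,m-1}$.
\end{proof}

We now show that the factor involving $\psi$ cannot be removed. For the
rest of the paper $C$ is the curve of genus $2$ with affine equation
$$y^2=x^5-x.$$
Write $\iota$ for its hyperelliptic involution, and $p_0,p_1,p_\infty$
for the Weierstrass points over $x=0,1,\infty$. The automorphisms
$$a(x,y)=(-x,\,iy),\qquad b(x,y)=(1/x,\,iy/x^3)$$
satisfy $a^2=b^2=\iota$ and $ba=\iota ab$. They generate the quaternion
group $G$ of order $8$. Every character of $G$ has trivial square, and
every non-trivial subgroup of $G$ contains $\iota$.

In the basis $dx/y,\ x\,dx/y$ of $H^0(C,\omega_C)$, pull-back by $a$ and
by $b$ is given by the matrices
\begin{equation}\label{mats}
\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\begin{pmatrix}0&i\\i&0\end{pmatrix}.
\end{equation}
The same matrices describe the action on the holomorphic $1$-forms of
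$J^0$ and of $J^1$. Both have determinant $1$, so these two surfaces
carry $G$-invariant volume forms.

\begin{lemma}\label{theta}
There is a non-trivial character $\chi$ of $G$ such that $\OO_\chi$ is a
square in $\Pic^G(J^1)$.
\end{lemma}

\begin{proof}
Put $\ell=[p_0-p_\infty]\in J^0$. The divisor of the function $x$ shows
that $2\ell=0$. Since $a$ fixes $p_0$ and $p_\infty$, and $b$ exchanges
them, $\ell$ is $G$-invariant. Hence the smooth curve $\Theta\cong C$
and its translate $\Theta'=\Theta+\ell$ are both $G$-invariant, and
$$N=\OO(\Theta'-\Theta)$$
has a natural linearisation.

By the theorem of the square there is a rational function $f$ on $J^1$
with divisor $2\Theta'-2\Theta$. This divisor is invariant, so
$g^*f=\chi(g)f$ for some character $\chi$. The function $1/f$ is a
nowhere vanishing section of $N^2$, and $\chi=\chi^{-1}$, so
$N^2\cong\OO_\chi$.

We compute $\chi(b)$ at the point $p=[p_1]\in\Theta$, which is fixed by
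$b$. This point does not lie on $\Theta'$. For otherwise
$p_1+p_\infty$ would be linearly equivalent to $p_0+q$ for some
$q\in C$. But $p_1+p_\infty$ is not a fibre of the hyperelliptic map, so
is the only effective divisor in its class, and it does not contain
$p_0$.

Near $p$ we can therefore write $f=uz^{-2}$, where $u$ is a unit and $z$
is a local equation for $\Theta$. We have $b^*z=wz$ for a unit $w$, and
$w(p)$ is an eigenvalue of $b^*$ on the cotangent space at $p$. By
(\ref{mats}), $w(p)=\pm i$. Thus
$$\chi(b)=(b^*f/f)(p)=w(p)^{-2}=-1.\qedhere$$
\end{proof}

From now on $\chi$ denotes the character of Lemma \ref{theta}.

\begin{prop}\label{pair}
Let $G$ act freely on a variety $Z$, with quotient $S$. Suppose that
$\omega_S\otimes\OO_\chi$ has a square root on $S$, and that $\OO_\chi$
does not. Then
$$X=(J^0\times Z)/G\qquad\text{and}\qquad Y=(J^1\times Z)/G$$
are derived equivalent, $Y$ is spin, and $X$ is not.
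\end{prop}

\begin{proof}
The equivalence is Proposition \ref{jac}. Since $J^0$ and $J^1$ have
invariant volume forms, $\omega_X$ and $\omega_Y$ are the pull-backs of
$\omega_S$. By Lemma \ref{theta} the pull-back of $\OO_\chi$ to $Y$ is a
square, so $\omega_Y$ is a square.

The origin of $J^0$ is fixed by $G$, and gives a section of $X\to S$. A
square root of $\omega_X$ would restrict along this section to a square
root of $\omega_S$. Then $\OO_\chi$ would be a square on $S$, contrary
to hypothesis.
\end{proof}

\section{Examples}

It remains to find varieties $Z$ as in Proposition \ref{pair}. The first
example uses the standard device of inducing a free action from a
subgroup.

\begin{example}\label{exflat}
Let $E$ be an elliptic curve and $t\in E$ a point of order $2$. Put
$$Z'=\{f:G\to E\ :\ f(\iota g)=f(g)+t\ \text{ for all }g\in G\},$$
with the action $(hf)(g)=f(gh)$. Evaluation at $1,a,b,ab$ identifies
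$Z'$ with $E^4$. The element $\iota$ acts as a non-zero translation, so
$G$ acts freely. Up to translations, $G$ acts by permuting the four
factors, transitively and by even permutations.

Let $G$ act on a fifth copy of $E$ through $\chi:G\to\{\pm1\}$, and put
$Z=Z'\times E$. Then $S=Z/G$ has $\omega_S\cong\OO_\chi$, so
$\omega_S\otimes\OO_\chi$ is trivial.

To see that $\OO_\chi$ has no square root on $S$, it is enough to show
that it has none on the subvariety $S'=(Z'\times\{0\})/G$. Consider the
map
$$s:Z'\to E,\qquad s(f)=f(1)+f(a)+f(b)+f(ab).$$
The relations in $G$ give
\begin{align*}
s(af)&=f(a)+f(\iota)+f(\iota ab)+f(b)=s(f)+2t,\\
s(bf)&=f(b)+f(ab)+f(\iota)+f(\iota a)=s(f)+2t.
\end{align*}
Thus $s$ is $G$-invariant, and induces a morphism $\bar s:S'\to E$.

Suppose that $M^2\cong\OO_\chi$ on $S'$. The pull-back of $M$ to $Z'$
has trivial square, so it lies in $\Pic^0(Z')=\Pic^0(E)^4$. It is
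$G$-invariant, so its four components are equal. It is therefore
$s^*M_0$ for some $M_0\in\Pic^0(E)$ with trivial square. By
(\ref{char}),
$$M\cong\bar s^*M_0\otimes\OO_\eta$$
for some character $\eta$ of $G$. Since $\eta^2=1$, the bundle $M^2$ is
trivial. This is a contradiction, because $\chi\neq1$.

Proposition \ref{pair} now gives a pair $X,Y$ of free quotients of
Abelian sevenfolds. Their canonical bundles are $\OO_\chi$, of order
$2$. This proves Theorem \ref{main}(a). The transform descends from
Abelian covers, so the factor $2$ in Theorem \ref{flat} is necessary.
\end{example}

\begin{example}
Let $n\geq4$ be even, and let $F\subset\mathbb P^{n-1}$ be the Fermat
hypersurface of degree $n$. Let a generator of $\Z_n$ act on $F$ by
multiplying one coordinate by a primitive $n$th root of unity, and on an
elliptic curve $E$ by a translation of order $n$. The group acts
faithfully on the line of volume forms of $F$. Hence the canonical
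bundle of
$$W=(F\times E)/\Z_n$$
has order $n$. It is the pull-back of a line bundle of degree zero on
$E/\Z_n$, so $W$ is spin.

A product is spin if and only if both factors are. With $X$ and $Y$ as
in Example \ref{exflat}, the pair $X\times W$, $Y\times W$ therefore
proves Theorem \ref{main}(b) for order $n$.
\end{example}

\begin{example}
To obtain fourfolds we use the construction of Godeaux and Serre [16].
Let $G$ act on $\mathbb P^9$ in such a way that the space of linear forms
is
$$V=\C[G]\oplus\chi\oplus1.$$
Each of $a$ and $b$ permutes the standard basis of $\C[G]$ in two
$4$-cycles, so $\det V=\chi$. The action is free away from the fixed
locus of $\iota$, which is $\mathbb P^5\sqcup\mathbb P^3$.

The invariant forms of degree $8$ have no common zero, because they
include the products $\prod_{g\in G}gl$ for $l\in V$. By Bertini's
theorem, seven general invariant forms of degree $8$ cut out a smooth
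surface $Z$ which misses the fixed locus of $\iota$. Adjunction gives
$$\omega_Z\cong\OO_Z(46)\otimes\OO_\chi\quad\text{in }\Pic^G(Z).$$
So on $S=Z/G$ the bundle $\omega_S\otimes\OO_\chi$ is a square.

The surface $Z$ is simply connected by the Lefschetz theorem. By
(\ref{char}), every torsion line bundle on $S$ has trivial square, so
$\OO_\chi$ is not a square. Proposition \ref{pair} gives a pair of
fourfolds, and multiplying both by an Abelian variety of dimension $d-4$
proves Theorem \ref{main}(c).
\end{example}

The last assertion of Theorem \ref{main} holds because a line bundle of
odd order is a square, and by Theorem \ref{general}(c).

\begin{rmk}
Two questions remain. We do not know whether being spin is a derived
invariant of threefolds. Nor do we know whether the number $e$ in
Theorem \ref{general}(b) can always be replaced by $2$. It can for
threefolds with $K_X^3=0$, by that theorem, and for the transforms of
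Theorem \ref{flat}.
\end{rmk}

\section*{References}

\small

[1] {\it R. Abuaf,} Hirzebruch signature theorem on Hochschild homology,
with applications to derived invariance of Hodge numbers, Preprint
arXiv:2609.08917.

[2] {\it N. Addington,} The Brauer group is not a derived invariant, in:
Brauer Groups and Obstruction Problems, Progr. Math. {\bf 320},
Birkh\"auser (2017), 1--5.

[3] {\it N. Addington, B. Antieau, S. Frei, K. Honigs,} Rational points
and derived equivalence, Compos. Math. {\bf 157} (2021), 1036--1050.

[4] {\it M. F. Atiyah,} Riemann surfaces and spin structures, Ann. Sci.
\'Ec. Norm. Sup\'er. {\bf 4} (1971), 47--62.

[5] {\it T. Bridgeland,} Equivalences of triangulated categories and
Fourier-Mukai transforms, Bull. London Math. Soc. {\bf 31} (1999),
25--34.

[6] {\it T. Bridgeland, A. Maciocia,} Fourier-Mukai transforms for
quotient varieties, arXiv preprint (1998); J. Geom. Phys. {\bf 122}
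(2017), 119--127.

[7] {\it T. Bridgeland, A. Maciocia,} Complex surfaces with equivalent
derived categories, Math. Z. {\bf 236} (2001), 677--697.

[8] {\it D. Huybrechts, M. Nieper-Wisskirchen,} Remarks on derived
equivalences of Ricci-flat manifolds, Math. Z. {\bf 267} (2011),
939--963.

[9] {\it Y. Kawamata,} D-equivalence and K-equivalence, J. Differential
Geom. {\bf 61} (2002), 147--171.

[10] {\it D. Mumford,} Abelian Varieties, Oxford University Press
(1970).

[11] {\it D. O. Orlov,} Derived categories of coherent sheaves on Abelian
varieties and equivalences between them, Izv. Math. {\bf 66} (2002),
569--594.

[12] {\it D. Ploog,} Equivariant autoequivalences for finite group
actions, Adv. Math. {\bf 216} (2007), 62--74.

[13] {\it B. Poonen, M. Stoll,} The Cassels-Tate pairing on polarized
abelian varieties, Ann. of Math. {\bf 150} (1999), 1109--1149.

[14] {\it M. Popa, C. Schnell,} Derived invariance of the number of
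holomorphic 1-forms and vector fields, Ann. Sci. \'Ec. Norm. Sup\'er.
{\bf 44} (2011), 527--536.

[15] {\it C. Schnell,} The fundamental group is not a derived invariant,
in: Derived Categories in Algebraic Geometry, Eur. Math. Soc. (2012),
279--285, also arXiv:1112.3586.

[16] {\it J.-P. Serre,} Sur la topologie des vari\'et\'es alg\'ebriques
en caract\'eristique $p$, Symposium Internacional de Topolog\'ia
Algebraica, Mexico (1958), 24--53.

\end{document}
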